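\documentclass[a4paper,11pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Pe}{\mathbb P}
\newcommand{\Qu}{\mathbb Q}
\newcommand{\Be}{\mathbb B}
\newcommand{\Acal}{\mathcal A}
\newcommand{\Bcal}{\mathcal B}
\newcommand{\Ccal}{\mathcal C}
\newcommand{\Scal}{\mathcal S}
\newcommand{\Ycal}{\mathcal Y}
\newcommand{\addN}{\mathrm{add}(\mathcal N)}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\cf}{cf}

\begin{document}

\title[On $\sigma$-linked partial orderings and Martin's axiom]
{On $\sigma$-linked partial orderings and Martin's axiom above $\aleph_1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that, in the presence of $MA_{\aleph_1}$, Martin's axiom for $\kappa$ dense sets is equivalent to the assertion that every ccc partial ordering of cardinality at most $\kappa$ is $\sigma$-linked. This is proved in ZFC for $\kappa\leq\aleph_{\omega_1}$, and for all $\kappa$ under a covering hypothesis whose failure requires large cardinals. Thus, in the Todor\v{c}evi\'c--Veli\v{c}kovi\'c characterization of Martin's axiom, ``$\sigma$-centered'' can be weakened to ``$\sigma$-linked'' at all these cardinals as soon as it can be so weakened at $\aleph_1$. We also prove a version for Knaster partial orderings, in which the assumption at $\aleph_1$ cannot be omitted.
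\end{abstract}

\maketitle

A problem left by the work of Todor\v{c}evi\'c and Veli\v{c}kovi\'c \cite{TV} is whether Martin's axiom can be recovered from a statement about \emph{pairwise} compatibility. They proved that $MA_\kappa$ holds if and only if every ccc partial ordering of cardinality at most $\kappa$ is $\sigma$-centered, and one would like to know if $\sigma$-linked is enough. The work on this problem and its relatives has concentrated on $\kappa=\aleph_1$ (see \cite{Ba} and \cite[Section 7]{P1}). There, Peng \cite{P2} has shown that triples suffice: if every ccc partial ordering is $3$-Knaster, then $MA_{\aleph_1}$ holds. The step from pairs to triples, however, is a real obstacle. Bagaria and Shelah \cite{BS} gave models in which $MA_{\aleph_1}(\sigma\text{-linked})$ fails, although all precalibre-$\aleph_1$ partial orderings up to a prescribed cardinality are $\sigma$-centered. And it is shown in \cite{P2} that the $\sigma$-linkedness of all Knaster partial orderings of cardinality $\aleph_1$ does not imply $MA_{\aleph_1}(\text{Knaster})$.

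We prove that the obstacle does not recur at the higher cardinals. Namely (Theorem \ref{mainccc}), \emph{if $MA_{\aleph_1}$ holds and every ccc partial ordering of cardinality at most $\kappa$ is $\sigma$-linked, then $MA_\kappa$ holds.} This is a theorem of ZFC for $\kappa\leq\aleph_{\omega_1}$. For larger $\kappa$ we use a covering hypothesis, which follows from Shelah's Strong Hypothesis and holds unless there is an inner model with a measurable cardinal. So, under the same proviso, the first cardinal at which Martin's axiom fails is either $\aleph_1$ or the least cardinality of a ccc partial ordering that is not $\sigma$-linked. We do not settle the case $\kappa=\aleph_1$ of the problem; we reduce the other cases to it.

The step from pairs to triples is made in Lemma \ref{main}. Given a problem on a set $X$ of size $\kappa$, we use the bounding number to compress sufficiently many of its pieces of size $\aleph_1$ into one problem on $\omega_1$, which is solved by $MA_{\aleph_1}$. Two applications of $\sigma$-linkedness, the first of them on $X\times\omega_1$, then spread this solution over $X$. Singular cardinals of cofinality $\omega_1$, at which Martin's axiom can first fail by a theorem of Kunen \cite{Ku}, need a separate argument, based on the triple gaps of Avil\'es and Todor\v{c}evi\'c \cite{AT}. The remaining step, from triples to finite sets, was carried out for $\aleph_1$ in \cite{P2}, and we prove the version that we need for larger cardinals.

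\section{Preliminaries}

For $d\geq 2$, a subset of a poset is \emph{$d$-linked} if any $d$ of its elements, not necessarily distinct, have a common lower bound in the poset. It is \emph{linked} if it is $2$-linked, and \emph{centered} if it is $d$-linked for all $d$. A poset is \emph{$\sigma$-$d$-linked}, \emph{$\sigma$-linked} or \emph{$\sigma$-centered} if it is a countable union of sets of the respective kind. It is \emph{$d$-Knaster}, is \emph{Knaster}, or has \emph{precalibre-$\aleph_1$} if each of its uncountable subsets contains an uncountable set of the respective kind. For a Boolean algebra $\Be$ these words refer to $\Be^+=\Be\setminus\{0\}$. We write $MA_\kappa(\Gamma)$ for Martin's axiom for $\kappa$ dense subsets of a poset in the class $\Gamma$, and $MA_\kappa$ for $MA_\kappa(\text{ccc})$. The least $\kappa$ for which $MA_\kappa$ fails is $\mathfrak m$. ``Almost all'' means ``all but finitely many''.

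It is well known that $MA_{\aleph_1}$ makes all ccc posets Knaster, that $MA_{\aleph_1}(\text{Knaster})$ gives precalibre-$\aleph_1$ to all Knaster posets, and that $MA_\kappa(\text{Knaster})$ makes all Knaster posets of cardinality at most $\kappa$ $\sigma$-centered. Also, $MA_\kappa(\text{Knaster})$ implies that $\kappa$ is smaller than each of the regular cardinals $\mathfrak p$, $\mathfrak b$ and $\addN$. For these facts, and for the definitions of the cardinal characteristics, we refer to \cite{Fr} and \cite{BJ}. We shall also use the following theorems.

\begin{enumerate}
\item[(F1)] (Bell \cite{Be}) $MA_\kappa(\sigma\text{-centered})$ holds if and only if $\kappa<\mathfrak p$.
\item[(F2)] (Malliaris--Shelah \cite{MS}) $\mathfrak p=\mathfrak t$.
\item[(F3)] (Bartoszy\'nski, see \cite{BJ}) Let $w:\omega\to\omega\setminus\{0\}$ tend to infinity. Then $\addN$ is the least cardinality of a set $F\subseteq\omega^\omega$ for which there is no sequence of sets $\Phi(n)$, with $|\Phi(n)|\leq w(n)$, such that every $x\in F$ satisfies $x(n)\in\Phi(n)$ for almost all $n$.
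\item[(F4)] (Todor\v{c}evi\'c \cite{T1}, see also \cite{T2}) There is a ccc poset of cardinality $\mathfrak b$ with no linked subset of cardinality $\mathfrak b$. In particular, it is not $\sigma$-linked.
\end{enumerate}

For an uncountable cardinal $\lambda$, let $\mu(\lambda)$ be the least cardinality of a family $\Ycal\subseteq[\lambda]^{\aleph_1}$ such that every uncountable subset of $\lambda$ has uncountable intersection with some member of $\Ycal$. Our covering hypothesis is
\begin{itemize}
\item[$(\ast)_\kappa$:] $\mu(\lambda)\leq\kappa$, for every uncountable cardinal $\lambda<\kappa$.
\end{itemize}
If $\cf(\lambda)\neq\omega_1$, then every uncountable subset of $\lambda$ has an uncountable bounded part, and therefore
\begin{equation}\label{mu}
\mu(\lambda)\leq\lambda\cdot\sup\{\mu(\nu):\aleph_1\leq\nu<\lambda\}.
\end{equation}
By induction, $\mu(\lambda)\leq\lambda$ for $\lambda<\aleph_{\omega_1}$. Hence $(\ast)_\kappa$ is true for every $\kappa\leq\aleph_{\omega_1}$.

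Moreover, $(\ast)_\kappa$ is true for all $\kappa$ if $\mu(\lambda)\leq\lambda^+$ for all $\lambda$. This is so under the Strong Hypothesis, by \eqref{mu}, since that hypothesis gives $\cf([\lambda]^{\aleph_1},\subseteq)\leq\lambda^+$ for all singular $\lambda$ (\cite{Sh}). It is also so if there is no inner model with a measurable cardinal, by the covering lemma and the GCH in the Dodd--Jensen core model (\cite{DJ}).

Say that a family $\Ycal\subseteq[X]^{\leq\aleph_1}$ \emph{catches} $X$ if for every sequence $\langle F_\alpha:\alpha<\omega_1\rangle$ of finite subsets of $X$, some $Y\in\Ycal$ contains $F_\alpha$ for uncountably many $\alpha$. An uncountable set $X$ is caught by a family of cardinality at most $|X|+\mu(|X|)$. To obtain one, copy a witness for $\mu(|X|)$ to $[X]^{<\aleph_0}$, replace each of its members by its union, and add all finite subsets of $X$. A countable set $X$ is caught by $\{X\}$.

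\medskip

In all the lemmas below, $\kappa$ is a fixed uncountable cardinal, and we assume:
\begin{enumerate}
\item[(H1)] $MA_{\aleph_1}(\text{Knaster})$.
\item[(H2)] $\kappa<\mathfrak b$.
\item[(H3)] Every precalibre-$\aleph_1$ poset of cardinality at most $\kappa$ is $\sigma$-linked.
\end{enumerate}

\section{Conflict systems}

The following notion isolates the features of a gap in $\mathcal P(\omega)/\mathrm{Fin}$ that we need.

\begin{definition}
A \emph{conflict system} on a set $X$ is a sequence $E=\langle E_n:n<\omega\rangle$ of symmetric subsets of $X\times X$ such that:
\begin{enumerate}
\item[(a)] Each $E_n$ is a finite union of rectangles $U\times V$.
\item[(b)] Each pair $(x,y)$, with $x=y$ allowed, belongs to only finitely many $E_n$.
\end{enumerate}
$E$ is \emph{trivial on} $Y\subseteq X$ if there is $f:Y\to\omega$ such that $(x,y)\notin E_n$ whenever $x,y\in Y$ and $n\geq f(x),f(y)$. It is \emph{locally trivial} if for every sequence $\langle F_\alpha:\alpha<\omega_1\rangle$ of finite subsets of $X$, it is trivial on some set that contains $F_\alpha$ for uncountably many $\alpha$.
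\end{definition}

By (a), the relation of having the same $E_n$-neighbours divides $X$ into finitely many \emph{$E_n$-classes}, and $E_n$ is a union of products of these classes. Two points are \emph{$l$-similar} if they lie in the same $E_n$-class for every $n<l$. We call a set $Y\subseteq X$
\begin{itemize}
\item \emph{free}, if $E_n\cap Y^2=\varnothing$ for almost all $n$;
\item \emph{bipartite}, if for almost all $n$ there is $c:Y\to 2$ with $c(x)\neq c(y)$ for all $(x,y)\in E_n\cap Y^2$;
\item \emph{triangle-free}, if for almost all $n$ there are no $x,y,z\in Y$, distinct or not, with $(x,y),(x,z),(y,z)\in E_n$.
\end{itemize}
Each of these properties implies the next one. The system is \emph{$\sigma$-bipartite}, or \emph{$\sigma$-triangle-free}, if $X$ is a countable union of sets with that property.

Until the proof of Theorem \ref{mainK}, (H3) is used only through the next lemma. The poset in its proof is a form of the usual poset for splitting a gap.

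\begin{lemma}\label{local}
Let $E$ be a locally trivial conflict system on a set $X$ with $|X|\leq\kappa$.
\begin{enumerate}
\item There are free sets $X_k$, for $k<\omega$, such that every finite subset of $X$ is contained in one of them.
\item If $\kappa<\mathfrak p$, then $E$ is trivial on $X$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1): For $m<\omega$, let $\Pe_m$ consist of the finite $F\subseteq X$ such that $E_n\cap F^2=\varnothing$ for all $n\geq m$, ordered by $\supseteq$. Every finite subset of $X$ belongs to some $\Pe_m$.

We check that $\Pe_m$ has precalibre-$\aleph_1$. Any uncountable subset of $\Pe_m$ can be thinned to an uncountable $\mathcal F$ such that $E$ is trivial on $\bigcup\mathcal F$, with a witness bounded by some $l<\omega$, and such that all members of $\mathcal F$ meet the same $l$-similarity classes. Let $x\in F\in\mathcal F$, $y\in F'\in\mathcal F$ and $n\geq m$. If $n\geq l$, then $(x,y)\notin E_n$ by triviality. If $n<l$, take $y'\in F$ that is $l$-similar to $y$. Then $(x,y')\notin E_n$, and so $(x,y)\notin E_n$. Thus $\mathcal F$ is centered.

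By (H3), each $\Pe_m$ is a countable union of linked sets. The union of a linked subset of $\Pe_m$ is free, so these unions are as required.

(2): List the $X_k$ so that each appears infinitely often, and choose $m_k$ with $E_n\cap X_k^2=\varnothing$ for $n\geq m_k$. Any finitely many of the sets $\{k:x\in X_k\}$, $x\in X$, have infinite intersection. Let $\{k_0<k_1<\ldots\}$ be a pseudo-intersection of these sets, and choose $j(x)$ so that $x\in X_{k_j}$ for all $j\geq j(x)$. Put $f(x)=m_{k_{j(x)}}$. If $j(x)\leq j(y)$, then $x,y\in X_{k_{j(y)}}$, and hence $(x,y)\notin E_n$ for $n\geq f(y)$.
\end{proof}

Next we show that one system on $\omega_1$ can absorb $\kappa$ many. It is essential here that the initial segments of $\omega_1$ are countable.

\begin{lemma}\label{dominate}
For every collection of at most $\kappa$ conflict systems, each on a set of cardinality at most $\aleph_1$, there is a conflict system $G$ on $\omega_1$ with the following property. For each $E$ in the collection, on a set $Y$ say, there are $e:Y\to\omega_1$ and $h:Y\to\omega$ such that
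\[
(x,y)\in E_n\ \text{ and }\ n\geq h(x),h(y)\quad\Longrightarrow\quad(e(x),e(y))\in G_n.
\]
\end{lemma}

\begin{proof}
Adding isolated points, we may assume that the systems are $E^\nu$, for $\nu<\kappa$, all on $\omega_1$. The maps $e$ will be the identity. Fix distinct $r_\xi\in 2^\omega$, for $\xi<\omega_1$.

Fix $\nu$ for the moment, and let $c_n:\omega_1\to\omega$ number the $E^\nu_n$-classes. There are continuous functions $\varphi_n:2^\omega\to\omega$ such that, for every $\xi$, $\varphi_n(r_\xi)=c_n(\xi)$ for almost all $n$. Indeed, consider the pairs consisting of a finite sequence $\langle\varphi_n:n<l\rangle$ of continuous functions and a finite $F\subseteq\omega_1$. An extension enlarges both, and each new $\varphi_n$ must satisfy $\varphi_n(r_\xi)=c_n(\xi)$ for $\xi\in F$. This poset is $\sigma$-centered, as there are only countably many continuous functions, so (H1) gives the $\varphi_n$.

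Let $(\xi,\eta)\in R^\nu_n$ if and only if $\varphi_n(r_\xi)$ and $\varphi_n(r_\eta)$ are the numbers of classes $U,V$ with $U\times V\subseteq E^\nu_n$. The relation $R^\nu_n$ is symmetric and depends only on the first $k_\nu(n)$ digits of $r_\xi$ and $r_\eta$, for some $k_\nu(n)<\omega$. Also, there is $f_\nu:\omega_1\to\omega$ such that $R^\nu_n$ and $E^\nu_n$ agree at $(\xi,\eta)$ whenever $n\geq f_\nu(\xi),f_\nu(\eta)$.

By (H2), some $k\in\omega^\omega$ eventually dominates every $k_\nu$. Let $\Scal_n$ be the \emph{finite} set of all symmetric relations on $\omega_1$ that depend only on the first $k(n)$ digits. Replacing $R^\nu_n$ by $\varnothing$ for finitely many $n$, and increasing $f_\nu$, we may assume that $R^\nu_n\in\Scal_n$ for all $\nu$ and $n$.

Let $m_\nu(\xi,\eta)$ be the least $m$ such that $(\xi,\eta)\notin R^\nu_n$ for all $n\geq m$. For each $\eta<\omega_1$, (H2) gives $g_\eta:\eta+1\to\omega$ such that, for every $\nu$, we have $m_\nu(\xi,\eta)\leq g_\eta(\xi)$ for almost all $\xi\leq\eta$. Hence we can choose $h_\nu(\eta)\geq f_\nu(\eta)$ with
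\begin{equation}\label{bound}
m_\nu(\xi,\eta)\leq\max\{g_\eta(\xi),h_\nu(\eta)\},\quad\text{for all }\xi\leq\eta.
\end{equation}
Put $\Scal_n(\eta)=\{R^\nu_n:\nu<\kappa,\ h_\nu(\eta)\leq n\}$, and
\[
G_n=\bigcup_{R\in\Scal_n}\Bigl(R\cap\{\eta:R\in\Scal_n(\eta)\}^2\Bigr).
\]
This is a symmetric finite union of rectangles. Suppose $\xi\leq\eta$ and $(\xi,\eta)\in G_n$. Then for some $\nu$ we have $h_\nu(\eta)\leq n<m_\nu(\xi,\eta)$, and \eqref{bound} yields $n<g_\eta(\xi)$. So $G$ is a conflict system.

Finally, if $(\xi,\eta)\in E^\nu_n$ and $n\geq h_\nu(\xi),h_\nu(\eta)$, then $(\xi,\eta)\in R^\nu_n$ and $R^\nu_n\in\Scal_n(\xi)\cap\Scal_n(\eta)$. Hence $(\xi,\eta)\in G_n$.
\end{proof}

The next lemma colours a system on $\omega_1$ with two colours in a redundant way. By clause (3), a point $\xi$ may take its colours from any one of the functions $t_i$.

\begin{lemma}\label{tower}
Let $G$ be a conflict system on $\omega_1$. There are partial functions $t_i$ from $\omega$ to $2$, for $i<\omega_1$, and $f:\omega_1\times\omega_1\to\omega$, such that for all $\xi,\eta,i,j<\omega_1$ and $n<\omega$:
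\begin{enumerate}
\item If $i<j$, $n\geq f(i,j)$ and $n\in\dom(t_i)$, then $n\in\dom(t_j)$.
\item If $(\xi,\eta)\in G_n$ and $n\geq f(\xi,\xi),f(\eta,\eta)$, then $n\in\dom(t_\xi)$.
\item If $(\xi,\eta)\in G_n$, $n\geq f(\xi,i),f(\eta,j)$ and $n\in\dom(t_i)\cap\dom(t_j)$, then $t_i(n)\neq t_j(n)$.
\end{enumerate}
\end{lemma}

\begin{proof}
A condition $p\in\Pe$ consists of a finite $F_p\subseteq\omega_1$, a number $l_p$, partial functions $t^p_i$ from $l_p$ to $2$ for $i\in F_p$, and $f_p:F_p^2\to\omega$, such that
\begin{enumerate}
\item[(a)] $G_n\cap F_p^2=\varnothing$ for $n\geq l_p$, and
\item[(b)] (1)--(3) hold for all $\xi,\eta,i,j\in F_p$ and $n<l_p$.
\end{enumerate}
Let $q\leq p$ if $F_q\supseteq F_p$, $l_q\geq l_p$, $f_q\supseteq f_p$, and $t^q_i\restriction l_p=t^p_i$ for $i\in F_p$.

Given $p$ and $\zeta\notin F_p$, take any $l'\geq l_p$ large enough for (a) to hold for $F_p\cup\{\zeta\}$. Keep the $t^p_i$, let $t_\zeta=\varnothing$, and give the $f$-value $l'$ to all new pairs. This is an extension of $p$. So the sets $\{p:\zeta\in F_p,\ l_p\geq n\}$ are dense, and a filter meeting all of them yields the required objects. By (H1), it remains to show that $\Pe$ is Knaster.

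By the $\Delta$-system lemma, any uncountable subset of $\Pe$ has an uncountable subset in which any two conditions $p,q$ are related as follows.
\begin{itemize}
\item $l_p=l_q=l$, and $R=F_p\cap F_q$ is an initial segment of both $F_p$ and $F_q$.
\item There is an order isomorphism $\rho:F_q\to F_p$, it carries $f_q$ to $f_p$, and $t^q_i=t^p_{\rho(i)}$ for $i\in F_q$.
\item Each $i\in F_q$ is $l$-similar to $\rho(i)$.
\end{itemize}
Extend $\rho$ by the identity on $F_p$. Let $F=F_p\cup F_q$, and take $l'\geq l$ with $G_n\cap F^2=\varnothing$ for $n\geq l'$. Let $f$ extend $f_p\cup f_q$, with value $l'$ on the remaining pairs from $F$. Keep each $t_i$ unchanged below $l$, and for $l\leq n<l'$ let
\[
t_i(n)=\begin{cases}0&\text{if }i\in F_p\setminus R,\\ 1&\text{if }i\in F_q\setminus R,\\ \text{undefined}&\text{if }i\in R.\end{cases}
\]
We verify (1)--(3) for $n<l'$. Note that a pair with $f$-value at most $n$ lies in $F_p^2$ or in $F_q^2$.

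Suppose $n<l$. The map $\rho$ preserves the order and the $f$-value of each such pair. It also preserves $G_n$ and the functions $t_i\restriction l$. So it would turn a failure of one of the clauses into a failure within $p$.

Suppose $l\leq n<l'$. Clause (1) holds because $R$ is an initial segment of $F$. If $(\xi,\eta)\in G_n\cap F^2$, then by (a) we may assume that $\xi\in F_p\setminus R$ and $\eta\in F_q\setminus R$, the other case being symmetric. This gives (2). In (3), we must have $i\in F_p$ and $j\in F_q$. As both values are defined, $t_i(n)=0$ and $t_j(n)=1$.

Thus $p$ and $q$ have a common extension.
\end{proof}

\section{On colouring conflict systems with two colours}

We can now prove the main lemma. Its conclusion concerns all conflict systems, whether locally trivial or not.

\begin{lemma}\label{main}
Suppose $|X|\leq\kappa$ and $X$ is caught by a family of cardinality at most $\kappa$. Then every conflict system on $X$ is $\sigma$-bipartite.
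\end{lemma}

\begin{proof}
Let $E$ be the system and $\Ycal$ the family. Apply Lemma \ref{dominate} to the restrictions of $E$ to the sets $Y\in\Ycal$, obtaining $G$ and functions $e_Y,h_Y$. Let $\langle t_i:i<\omega_1\rangle$ and $f$ be given by Lemma \ref{tower} for $G$.

Define a conflict system $A$ on $X\times\omega_1$ by letting $((x,i),(y,j))\in A_n$ if and only if
\[
(x,y)\in E_n,\quad n\in\dom(t_i)\cap\dom(t_j),\quad\text{and}\quad t_i(n)=t_j(n).
\]
For $Y\in\Ycal$, Lemma \ref{tower}(3) shows that the function
\[
(x,i)\mapsto\max\{h_Y(x),f(e_Y(x),i)\}
\]
witnesses that $A$ is trivial on $Y\times\omega_1$. Since $\Ycal$ catches $X$, the system $A$ is locally trivial. By Lemma \ref{local}, $X\times\omega_1$ is covered by sets $W_k$, $k<\omega$, that are free for $A$.

For each $x\in X$, choose $k(x)$ so that
\[
Q_x=\{i<\omega_1:(x,i)\in W_{k(x)}\}
\]
is uncountable. Let $u_x$ be the function with domain $\bigcup_{i\in Q_x}\dom(t_i)$ given by $u_x(n)=t_i(n)$, where $i\in Q_x$ is least with $n\in\dom(t_i)$. The freeness of $W_k$ gives:
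\begin{enumerate}
\item[(i)] For every $k$ there is $m_k$ such that, if $k(x)=k(y)=k$, $n\geq m_k$, $(x,y)\in E_n$ and $n\in\dom(u_x)\cap\dom(u_y)$, then $u_x(n)\neq u_y(n)$.
\end{enumerate}
Since $Q_x$ is cofinal in $\omega_1$, Lemma \ref{tower}(1) gives:
\begin{enumerate}
\item[(ii)] $\dom(t_\xi)\subseteq^\ast\dom(u_x)$, for all $x\in X$ and all $\xi<\omega_1$.
\end{enumerate}

Now define a conflict system $B$ on $X$ by
\[
B_n=\{(x,y)\in E_n:n\notin\dom(u_x)\cap\dom(u_y)\}.
\]
We claim that $B$ is trivial on each $Y\in\Ycal$. For $x\in Y$ and $\xi=e_Y(x)$, use (ii) to choose $g(x)\geq h_Y(x),f(\xi,\xi)$ with $\dom(t_\xi)\setminus g(x)\subseteq\dom(u_x)$. Suppose $x,y\in Y$, $(x,y)\in E_n$ and $n\geq g(x),g(y)$. Then $(e_Y(x),e_Y(y))\in G_n$. By Lemma \ref{tower}(2) and symmetry, $n$ belongs to the domains of $t_{e_Y(x)}$ and $t_{e_Y(y)}$, hence to those of $u_x$ and $u_y$. So $(x,y)\notin B_n$, as claimed.

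By Lemma \ref{local} again, $X$ is covered by sets $Z_l$, $l<\omega$, that are free for $B$. Consider $Z=\{x\in Z_l:k(x)=k\}$. For almost all $n$, whenever $(x,y)\in E_n\cap Z^2$ the values $u_x(n)$ and $u_y(n)$ are both defined, and by (i) they differ. So $Z$ is bipartite for $E$, and the countably many sets of this form cover $X$.
\end{proof}

Our first application is to decreasing chains. The idea of filling a tower by making its traces on finite blocks linearly ordered comes from \cite[Section 3]{P2}. Here we get two chains on almost every block, and then choose between them.

\begin{lemma}\label{chain}
Suppose $\theta$ is regular, $\aleph_1<\theta\leq\kappa$, and every conflict system on $\theta$ is $\sigma$-bipartite. Let $J_n$ be finite sets, and let $\varnothing\neq S_\alpha(n)\subseteq J_n$ for $\alpha<\theta$ and $n<\omega$. Assume that if $\alpha<\beta$, then $S_\beta(n)\subseteq S_\alpha(n)$ for almost all $n$. Then there is $s\in\prod_nJ_n$ such that, for every $\alpha$, $s(n)\in S_\alpha(n)$ for almost all $n$.
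\end{lemma}

\begin{proof}
Let $(\alpha,\beta)\in E_n$ if $S_\alpha(n)$ and $S_\beta(n)$ are incomparable under inclusion. This is a conflict system, so it has a bipartite set $X$ cofinal in $\theta$. For almost all $n$, the finite family $\{S_\alpha(n):\alpha\in X\}$ is a union of two chains. Hence there are $s_0,s_1\in\prod_nJ_n$ such that, for almost all $n$, every member of that family contains $s_0(n)$ or $s_1(n)$. Put
\[
a_\alpha=\{n:s_0(n)\notin S_\alpha(n)\},\qquad b_\alpha=\{n:s_1(n)\notin S_\alpha(n)\}.
\]
Both sequences are $\subseteq^\ast$-increasing. The set $a_\alpha\cap b_\alpha$ is finite for $\alpha\in X$, and therefore for all $\alpha<\theta$.

Let $(\alpha,\beta)\in E'_n$ if $n\in(a_\alpha\cap b_\beta)\cup(a_\beta\cap b_\alpha)$. The conflict system $E'$ is trivial on every $\gamma<\theta$: for $\alpha<\gamma$, take $f(\alpha)$ with $a_\alpha\setminus f(\alpha)\subseteq a_\gamma\setminus b_\gamma$ and $b_\alpha\setminus f(\alpha)\subseteq b_\gamma$. As $\cf(\theta)>\omega_1$, it is locally trivial. By Lemma \ref{local} it has a free set $X'$ cofinal in $\theta$. Let $s(n)=s_1(n)$ if $n\in\bigcup_{\alpha\in X'}a_\alpha$, and $s(n)=s_0(n)$ otherwise. For almost all $n$ we have $s(n)\in\bigcap_{\alpha\in X'}S_\alpha(n)$, which suffices.
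\end{proof}

\begin{lemma}\label{cardinals}
Suppose $\aleph_1<\theta\leq\kappa$ and every conflict system on $\theta$ is $\sigma$-bipartite. Then $\theta\neq\mathfrak p$ and $\theta\neq\addN$.
\end{lemma}

\begin{proof}
We may assume that $\theta$ is regular.

Suppose $\theta=\mathfrak p$. By (F2) there is a $\subseteq^\ast$-decreasing sequence $\langle T_\alpha:\alpha<\theta\rangle$ of infinite subsets of $\omega$ with no infinite pseudo-intersection. Since $\theta<\mathfrak b$, there is a partition of $\omega$ into finite intervals $J_n$ such that each $T_\alpha$ meets almost all of them. Let $S_\alpha(n)=T_\alpha\cap J_n$ if this is non-empty, and $S_\alpha(n)=J_n$ otherwise. The range of the function given by Lemma \ref{chain} is an infinite pseudo-intersection, which is impossible.

Suppose $\theta=\addN$. Let $\{x_\alpha:\alpha<\theta\}$ be a witness to (F3) for the function $n\mapsto n+1$. Since $\theta<\mathfrak b$, after changing finitely many values of each $x_\alpha$ we have some $g\in\omega^\omega$ with $x_\alpha(n)<g(n)$ for all $\alpha$ and $n$. We construct sets $\varphi_\alpha(n)\subseteq g(n)$, by recursion on $\alpha<\theta$, so that
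\begin{itemize}
\item $|\varphi_\alpha(n)|/(n+1)\to 0$,
\item $x_\alpha(n)\in\varphi_\alpha(n)$ for almost all $n$, and
\item if $\beta<\alpha$, then $\varphi_\beta(n)\subseteq\varphi_\alpha(n)$ for almost all $n$.
\end{itemize}
At stage $\alpha$, let $\psi_\beta=\varphi_\beta$ for $\beta<\alpha$, and $\psi_\alpha(n)=\{x_\alpha(n)\}$. Fewer than $\mathfrak b$ functions tending to infinity have a common eventual lower bound that tends to infinity. So there is $w:\omega\to\omega\setminus\{0\}$ tending to infinity such that, for each $\beta\leq\alpha$, $w(n)^2|\psi_\beta(n)|\leq n+1$ for almost all $n$. By (F3) there are $\Phi(n)\subseteq\mathcal P(g(n))$ with $|\Phi(n)|\leq w(n)$ such that, for each $\beta\leq\alpha$, $\psi_\beta(n)\in\Phi(n)$ for almost all $n$. The sets
\[
\varphi_\alpha(n)=\bigcup\{u\in\Phi(n):w(n)^2|u|\leq n+1\}
\]
have size at most $(n+1)/w(n)$, and they meet the requirements.

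Let $J_n=[g(n)]^{\leq n+1}$. Let $S_\alpha(n)=\{u\in J_n:\varphi_\alpha(n)\subseteq u\}$ if this is non-empty, which it is for almost all $n$, and $S_\alpha(n)=J_n$ otherwise. Lemma \ref{chain} gives $s\in\prod_nJ_n$ such that, for every $\alpha$, $x_\alpha(n)\in s(n)$ for almost all $n$. This contradicts the choice of the $x_\alpha$.
\end{proof}

\section{On triple gaps of singular cardinality}

If $\kappa$ is singular of cofinality $\omega_1$, then $(\ast)_\kappa$ does not provide the family needed to apply Lemma \ref{main} to $X=\kappa$. We show that the conflict systems on $\kappa$ are nevertheless $\sigma$-triangle-free, provided that Martin's axiom for Knaster posets holds below $\kappa$.

In this section a \emph{family} is a family of subsets of a countable set $\Omega$, usually $\omega$. Families $\Acal$ and $\Bcal$ are \emph{orthogonal} if $a\cap b$ is finite for all $a\in\Acal$ and $b\in\Bcal$. A \emph{cover} of $\Acal$ is a set that almost contains every member of $\Acal$. Two or three families are \emph{separated on} $S\subseteq\Omega$ if they have covers whose common intersection is disjoint from $S$, and they are \emph{separated} if this holds for $S=\Omega$. Patching covers shows that families separated on $S$ and on $S'$ are separated on $S\cup S'$.

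An orthogonal pair $(\Bcal,\Ccal)$ and a set $S\subseteq\omega$ determine a conflict system on the disjoint union $\Bcal\sqcup\Ccal$, whose $n$-th relation joins $b\in\Bcal$ to $c\in\Ccal$ when $n\in b\cap c\cap S$. We regard a subset $Y$ of $\Bcal\sqcup\Ccal$ as a pair of families. The system is trivial on $Y$ if and only if this pair is separated on $S$. Indeed, a witness $f$ to triviality gives the covers $\bigcup_b(b\setminus f(b))$ and $\bigcup_c(c\setminus f(c))$, and the converse is immediate.

The following is due to Avil\'es and Todor\v{c}evi\'c \cite{AT}. We include the short proof.

\begin{lemma}\label{small}
$MA_\lambda(\sigma\text{-linked})$ implies that any three pairwise orthogonal families $\Acal_0,\Acal_1,\Acal_2$ of cardinality at most $\lambda$ are separated.
\end{lemma}

\begin{proof}
Conditions are tuples $(s,F_0,F_1,F_2)$, where $s\in 3^{<\omega}$, each $F_i\subseteq\Acal_i$ is finite, and $\bigcup F_i\cap\bigcup F_j\subseteq|s|$ for $i\neq j$. An extension may enlarge the $F_i$ and prolong $s$ to $s'$, subject to $n\notin\bigcup F_{s'(n)}$ for $|s|\leq n<|s'|$. A condition forbids at most one value at each $n\geq|s|$. So two conditions with the same $s$ are compatible, and a condition can always be extended to include a given member of $\Acal_i$, with $s$ as long as we wish. A sufficiently generic filter yields $s\in 3^\omega$ such that $\{n:s(n)\neq i\}$ covers $\Acal_i$, for each $i<3$.
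\end{proof}

\begin{lemma}\label{interpolate}
Let $\Acal$ be a family of subsets of $\omega$. Assume that any three pairwise orthogonal families of cardinalities at most $|\Acal|$, $\aleph_1$ and $\aleph_1$, respectively, are separated. Let $A_\eta$, for $\eta<\omega_1$, be covers of $\Acal$, and let $\mathcal D$ be a collection of at most $\kappa$ orthogonal pairs of families of cardinality at most $\aleph_1$. Then $\Acal$ has a cover $A$ such that every pair in $\mathcal D$ is separated on $A\setminus A_\eta$, for every $\eta<\omega_1$.
\end{lemma}

\begin{proof}
Apply Lemma \ref{dominate} to the conflict systems determined by the pairs in $\mathcal D$, with $S=\omega$, to obtain $G$. Let $\Omega$ be the set of triples $(n,U,V)$ such that $U,V$ are $G_n$-classes and $U\times V\subseteq G_n$. Each $n$ occurs in only finitely many triples. For $a\in\Acal$ and $\eta,\xi<\omega_1$, put
\begin{align*}
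\hat a&=\{(n,U,V)\in\Omega:n\in a\},\\
b_{\eta,\xi}&=\{(n,U,V)\in\Omega:n\notin A_\eta,\ \xi\in U\},\\
c_{\eta,\xi}&=\{(n,U,V)\in\Omega:n\notin A_\eta,\ \xi\in V\}.
\end{align*}
These three families are pairwise orthogonal, because each $a\setminus A_\eta$ is finite and $G$ is a conflict system. So they have covers $\hat A,\hat B,\hat C$ with empty intersection. Let $A$ be the set of all $n$ such that no triple $(n,U,V)$ lies in $\hat B\cap\hat C$. Since $\hat A$ almost contains each $\hat a$, the set $A$ covers $\Acal$.

Fix $\eta$, and let $f(\xi)$ exceed the first coordinates of all members of $b_{\eta,\xi}\setminus\hat B$ and $c_{\eta,\xi}\setminus\hat C$. Suppose $(\xi,\xi')\in G_n$, $n\geq f(\xi),f(\xi')$, and $n\notin A_\eta$. If $U$ and $V$ are the $G_n$-classes of $\xi$ and $\xi'$, then $(n,U,V)\in\hat B\cap\hat C$, so $n\notin A$. Hence, if $e$ and $h$ are the functions of Lemma \ref{dominate} for a pair in $\mathcal D$, then $x\mapsto\max\{h(x),f(e(x))\}$ witnesses that the system determined by this pair and $A\setminus A_\eta$ is trivial.
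\end{proof}

\begin{lemma}\label{singular}
Suppose $\kappa$ is singular of cofinality $\omega_1$, $(\ast)_\kappa$ holds, and $MA_\lambda(\text{Knaster})$ holds for all $\lambda<\kappa$. Then:
\begin{enumerate}
\item Any three pairwise orthogonal families of cardinality at most $\kappa$ are separated.
\item Every conflict system on a set of cardinality at most $\kappa$ is $\sigma$-triangle-free.
\end{enumerate}
\end{lemma}

\begin{proof}
As $\mathfrak p$ is regular and at least $\kappa$, we have $\kappa<\mathfrak p$. So Lemma \ref{local}(2) is available.

(1): Let the families be $\Acal,\Bcal,\Ccal\subseteq\mathcal P(\omega)$. We argue by induction on the number $k$ of those that have cardinality $\kappa$. For $k=0$, use Lemma \ref{small}.

Let $k\geq 1$, say $|\Ccal|=\kappa$. Both $\Acal$ and $\Bcal$ satisfy the assumption of Lemma \ref{interpolate}, by the induction hypothesis, for if one of them has cardinality $\kappa$, then $k\geq 2$. Write $\Ccal=\bigcup_{\eta<\omega_1}\Ccal_\eta$, with $|\Ccal_\eta|<\kappa$.

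\begin{claim}
$\Acal$ has a cover $A$ such that $(\Bcal,\Ccal_\eta)$ is separated on $A$, for every $\eta<\omega_1$.
\end{claim}

\begin{proof}[Proof of the claim]
By the induction hypothesis, $\Acal,\Bcal,\Ccal_\eta$ are separated. That is, $(\Bcal,\Ccal_\eta)$ is separated on some cover $A_\eta$ of $\Acal$. Write $\Bcal=\bigcup_{\xi<\omega_1}\Bcal_\xi$, with $|\Bcal_\xi|<\kappa$. By $(\ast)_\kappa$, there are $\Ycal_{\xi,\eta}$ catching $\Bcal_\xi\sqcup\Ccal_\eta$ and $\Ycal_\eta$ catching $\Ccal_\eta$, all of cardinality at most $\kappa$.

Apply Lemma \ref{interpolate} to the covers $A_\eta$ and all the pairs in $\bigcup_{\xi,\eta}\Ycal_{\xi,\eta}$, obtaining a cover $A'$. Every $Y\in\Ycal_{\xi,\eta}$ is separated on $A'\setminus A_\eta$ and on $A_\eta$, hence on $A'$. By Lemma \ref{local}(2), $(\Bcal_\xi,\Ccal_\eta)$ is separated on $A'$. So there is a set $B_{\xi,\eta}$ that almost contains $b\cap A'$ for every $b\in\Bcal_\xi$, and is almost disjoint from every member of $\Ccal_\eta$.

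Apply Lemma \ref{interpolate} a second time, to the same covers and the orthogonal pairs
\[
(\{B_{\xi,\eta}:\xi<\omega_1\},\,Y),\qquad\eta<\omega_1,\ Y\in\Ycal_\eta.
\]
Let $A''$ be the resulting cover, and put $A=A'\cap A''$. If $B$ covers $\{B_{\xi,\eta}:\xi<\omega_1\}$, then $B\cup(\omega\setminus A')$ covers $\Bcal$. Therefore, for $Y\in\Ycal_\eta$, the pair $(\Bcal,Y)$ is separated on $A\setminus A_\eta$. It is also separated on $A_\eta$, hence on $A$. So the system determined by $(\Bcal,\Ccal_\eta)$ and $A$ is locally trivial, and by Lemma \ref{local}(2) it is trivial.
\end{proof}

Symmetrically, $\Bcal$ has a cover $B$ on which every $(\Acal,\Ccal_\eta)$ is separated. Let $S=A\cap B$. Intersecting two covers of $\Ccal_\eta$, we get a cover $C_\eta$ such that $C_\eta\cap S$ is almost disjoint from all members of $\Acal\cup\Bcal$. The traces on $S$ of the families $\Acal$, $\Bcal$ and $\{C_\eta:\eta<\omega_1\}$ are pairwise orthogonal, and at most $k-1$ of them have cardinality $\kappa$. By the induction hypothesis they are separated, and so $\Acal,\Bcal,\Ccal$ are separated on $S$. The covers $A,B,\omega$ separate them on $\omega\setminus S$. This proves (1).

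\medskip

(2): Given $E$ on $X$, let $\Omega$ be the set of all $(n,U_0,U_1,U_2)$ such that the $U_i$ are $E_n$-classes and $U_i\times U_j\subseteq E_n$ for $i\neq j$. Let $a^i_x$ be the set of those quadruples with $x\in U_i$. The families $\{a^i_x:x\in X\}$, for $i<3$, are pairwise orthogonal. By (1) they have covers $A_0,A_1,A_2$ with empty intersection. Let $f(x)$ exceed the first coordinates of all members of $\bigcup_{i<3}(a^i_x\setminus A_i)$.

If $x_0,x_1,x_2$ were pairwise $E_n$-related, with $n\geq f(x_0),f(x_1),f(x_2)$, then $n$ together with their $E_n$-classes would form a member of $A_0\cap A_1\cap A_2$. So each set $\{x:f(x)\leq l\}$ is triangle-free.
\end{proof}

\section{On $\sigma$-linked posets and $MA_\kappa$}

It remains to pass from conflict systems to arbitrary posets. We do this by finite approximations, in the spirit of the embedding of small Boolean algebras into $\mathcal P(\omega)/\mathrm{Fin}$ of van Douwen and Przymusi\'nski \cite{DP}. For posets of cardinality $\aleph_1$, a reduction of centeredness to $3$-linkedness under $MA_{\aleph_1}(\sigma\text{-centered})$ is given in \cite[Section 4]{P2}.

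\begin{lemma}\label{approx}
Let $\Be$ be a Boolean algebra with $|\Be|<\mathfrak p$, and let $2\leq d_0\leq d_1\leq\ldots$ be integers such that $\Be$ is $\sigma$-$d_n$-linked for every $n$. There are finite subalgebras $C_n$ of $\Be$, maps $a\mapsto a_n$ from $\Be$ to $C_n$, and equivalence relations $\equiv_n$ on $\Be$, such that:
\begin{enumerate}
\item Given $a,b\in\Be$, for almost all $n$ we have $(a\wedge b)_n=a_n\wedge b_n$, and $a_n=0$ if and only if $a=0$.
\item Given $a\in\Be$, for almost all $n$ we have $a_n\equiv_n a_{n+1}$.
\item If $u^1,\ldots,u^{d_n}\in C_n$ have non-zero meet and $v^i\equiv_n u^i$ for each $i$, then $v^1,\ldots,v^{d_n}$ have non-zero meet.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix upward closed sets $L_k\subseteq\Be^+$, $k<\omega$, such that for every $n$ those $L_k$ that are $d_n$-linked cover $\Be^+$. Write $u\sim_hv$ if $u$ and $v$ belong to the same $L_k$ with $k<h$. We may assume that the underlying set of $\Be$ is contained in $2^\omega$.

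An \emph{approximation} is a triple $(C,\pi,h)$, where $C$ is a finite subalgebra of $\Be$, $\pi:2^\omega\to C$ is continuous, and $h<\omega$. It is \emph{$n$-adequate} if $h\geq n$ and every non-zero element of $C$ lies in some $d_n$-linked $L_k$ with $k<h$. It is \emph{correct on} $F\subseteq\Be$ if, for all $a,b\in F$,
\[
\pi(a\wedge b)=\pi(a)\wedge\pi(b),\qquad\pi(a)\sim_ha,\qquad\pi(a)=0\iff a=0.
\]
Say that $(C,\pi,h)$ and $(C',\pi',h)$ have the same \emph{type} if there is an isomorphism $\iota:C\to C'$ with $\pi'=\iota\circ\pi$ and $\iota(u)\sim_hu$ for all $u\in C$. There are only countably many types, and adequacy and correctness depend only on the type.

For finite $F\subseteq\Be$ and $n<\omega$, let $Z_{F,n}$ be the set of types that are $n$-adequate and correct on $F$. This set is infinite: take for $C$ the subalgebra generated by $F$, for $\pi$ a continuous extension of the identity on $C$, and for $h$ any sufficiently large number. The sets $Z_{F,n}$ decrease as $F$ and $n$ grow. Since $|\Be|<\mathfrak p$, they have an infinite pseudo-intersection $Z$.

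Choose $n$-adequate approximations $(C_n,\pi_n,h_n)$, with types in $Z$ and with $h_0<h_1<\ldots$. Let $a_n=\pi_n(a)$, and let $\equiv_n$ be $\sim_{h_n}$. Almost all of these approximations are correct on any given finite set, which gives (1) and (2). For (3), the meet of the $u^i$ lies in some $d_n$-linked $L_k$ with $k<h_n$. Then all the $u^i$, and hence all the $v^i$, lie in $L_k$.
\end{proof}

\begin{lemma}\label{centered}
Let $\Be$ be a $\sigma$-linked Boolean algebra with $|\Be|<\mathfrak p$ and $|\Be|<\addN$. If every conflict system on $\Be^+$ is $\sigma$-triangle-free, then $\Be$ is $\sigma$-centered.
\end{lemma}

\begin{proof}
We first show that if $\Be$ is $\sigma$-$d$-linked, with $d\geq 2$, then it is $\sigma$-$(d+1)$-linked. Apply Lemma \ref{approx} with $d_n=d$ for all $n$. For $a,b\in\Be^+$, let
\[
(a,b)\in E_n\iff a_n\wedge b_n\not\equiv_n a_{n+1}\wedge b_{n+1}.
\]
Each $E_n$ is a finite union of rectangles, since $C_n$ and $C_{n+1}$ are finite. By clause (1), and clause (2) for $a\wedge b$, each pair lies in only finitely many $E_n$. So $E$ is a conflict system.

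By our assumption and clause (1), $\Be^+$ is a countable union of sets $Z$, each of which has some $n_0$ such that
\begin{itemize}
\item $a_{n_0}$ is the same non-zero element for all $a\in Z$, and
\item for $n\geq n_0$, no three members of $Z$, distinct or not, are pairwise $E_n$-related.
\end{itemize}
In particular, $a_n\equiv_na_{n+1}$ for $a\in Z$ and $n\geq n_0$, as $(a,a)\notin E_n$.

Let $a^0,\ldots,a^d\in Z$. We prove by induction on $n\geq n_0$ that $a^0_n\wedge\ldots\wedge a^d_n\neq 0$. This is clear for $n_0$. Assume it for $n$. Some two of $a^0,a^1,a^2$ are not $E_n$-related, say $a^0$ and $a^1$. Then the $d$ elements
\[
a^0_n\wedge a^1_n,\ a^2_n,\ \ldots,\ a^d_n
\]
of $C_n$ have non-zero meet, and each is $\equiv_n$-equivalent to the corresponding element with index $n+1$. Clause (3) completes the induction. By clause (1), $a^0\wedge\ldots\wedge a^d\neq 0$. So $Z$ is $(d+1)$-linked.

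Thus $\Be$ is $\sigma$-$d$-linked for every $d$, and we may apply Lemma \ref{approx} anew, with $d_n=n+2$. By (F3), there are $\Phi(n)\subseteq C_n\times C_{n+1}$ with $|\Phi(n)|\leq n+1$ such that, for every $a$, $(a_n,a_{n+1})\in\Phi(n)$ for almost all $n$. So $\Be^+$ is a countable union of sets $Z$, each of which has some $n_0$ such that
\begin{itemize}
\item $a_{n_0}$ is the same non-zero element for all $a\in Z$, and
\item $(a_n,a_{n+1})\in\Phi(n)$ and $a_n\equiv_na_{n+1}$, for all $a\in Z$ and $n\geq n_0$.
\end{itemize}
Let $F\subseteq Z$ be finite. For each $n\geq n_0$ there are fewer than $d_n$ distinct pairs $(a_n,a_{n+1})$ with $a\in F$. Hence clause (3) shows, by induction, that $\bigwedge_{a\in F}a_n\neq 0$ for all $n\geq n_0$. By clause (1), $\bigwedge F\neq 0$. So $Z$ is centered.
\end{proof}

We now drop the standing assumptions and state the main results.

\begin{theorem}\label{mainK}
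Let $\kappa$ be an uncountable cardinal satisfying $(\ast)_\kappa$. Then $MA_\kappa(\text{Knaster})$ is equivalent to the conjunction of the following:
\begin{enumerate}
\item[(H1)] $MA_{\aleph_1}(\text{Knaster})$.
\item[(H2)] $\kappa<\mathfrak b$.
\item[(H3)] Every precalibre-$\aleph_1$ poset of cardinality at most $\kappa$ is $\sigma$-linked.
\end{enumerate}
\end{theorem}

\begin{proof}
The necessity of (H1)--(H3) was recalled in Section 1. Assume (H1)--(H3), let $\theta$ be the least cardinal for which $MA_\theta(\text{Knaster})$ fails, and suppose $\theta\leq\kappa$. Then $\aleph_1<\theta\leq\min\{\mathfrak p,\addN\}$. We claim that
\begin{itemize}
\item[$(\dagger)$] $\theta<\mathfrak p$, $\theta<\addN$, and every conflict system on a set of cardinality at most $\theta$ is $\sigma$-triangle-free.
\end{itemize}
If $\mu(\theta)\leq\kappa$, this follows from Lemmas \ref{main} and \ref{cardinals}. Otherwise, by $(\ast)_\kappa$ and \eqref{mu}, we have $\theta=\kappa$ and $\cf(\kappa)=\omega_1$. Then $\theta$ is singular, so it is smaller than the regular cardinals $\mathfrak p$ and $\addN$, and Lemma \ref{singular} gives the rest of $(\dagger)$.

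Let $\Pe$ be a Knaster poset, and let $D_\alpha$, for $\alpha<\theta$, be dense in $\Pe$. Take $\Qu\subseteq\Pe$ of cardinality at most $\theta$ such that each $D_\alpha\cap\Qu$ is dense in $\Qu$, and any two members of $\Qu$ that are compatible in $\Pe$ are compatible in $\Qu$. Then $\Qu$ is Knaster. Let $\Be$ be the subalgebra of the completion of $\Qu$ generated by the image of $\Qu$. It has cardinality at most $\theta$ and is Knaster, so it has precalibre-$\aleph_1$ by (H1). It is $\sigma$-linked by (H3), and hence $\sigma$-centered by $(\dagger)$ and Lemma \ref{centered}.

Therefore $\Qu$ is $\sigma$-centered. As $\theta<\mathfrak p$, (F1) gives a filter on $\Qu$ meeting every $D_\alpha$, and its upward closure is a filter on $\Pe$. So $MA_\theta(\text{Knaster})$ holds, contrary to the choice of $\theta$.
\end{proof}

\begin{theorem}\label{mainccc}
Let $\kappa$ be an uncountable cardinal satisfying $(\ast)_\kappa$, for instance any uncountable $\kappa\leq\aleph_{\omega_1}$. The following are equivalent:
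\begin{enumerate}
\item $MA_\kappa$.
\item $MA_{\aleph_1}$ holds, and every ccc poset of cardinality at most $\kappa$ is $\sigma$-linked.
\item Every ccc poset of cardinality at most $\kappa$ is $3$-Knaster and $\sigma$-linked.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) implies (3), as it makes these posets $\sigma$-centered. Assume (3). Any $\aleph_1$ elements of a ccc poset lie in a ccc subposet of cardinality $\aleph_1$, so all ccc posets are $3$-Knaster. By \cite[Theorem 1]{P2} this implies $MA_{\aleph_1}$, and we have (2).

Assume (2). Then (H1) and (H3) hold, and (H2) follows from (F4). Theorem \ref{mainK} gives $MA_\kappa(\text{Knaster})$. Since all ccc posets are Knaster under $MA_{\aleph_1}$, this is (1).
\end{proof}

\begin{corollary}
Assume that $2^{\aleph_0}\leq\aleph_{\omega_1}$, or that the Strong Hypothesis holds, or that there is no inner model with a measurable cardinal.
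\begin{enumerate}
\item If $\mathfrak m>\aleph_1$, then $\mathfrak m$ is the least cardinality of a ccc poset that is not $\sigma$-linked.
\item $\mathfrak m=2^{\aleph_0}>\aleph_1$ if and only if $MA_{\aleph_1}$ holds and every ccc poset of cardinality less than $2^{\aleph_0}$ is $\sigma$-linked.
\end{enumerate}
\end{corollary}

\begin{proof}
Each of the assumptions gives $(\ast)_{\mathfrak m}$. All ccc posets of cardinality less than $\mathfrak m$ are $\sigma$-centered, so (1) is Theorem \ref{mainccc} for $\kappa=\mathfrak m$. Part (2) follows from (1).
\end{proof}

Two models show that the hypotheses cannot be weakened in the most obvious ways. For any $\kappa$, the construction in \cite[Section 3]{BS} gives a model of $MA_\kappa(3\text{-Knaster})$, and so of (H2) and (H3), in which $MA_{\aleph_1}(\sigma\text{-linked})$ fails. Hence (H1) cannot be omitted from Theorem \ref{mainK}, nor replaced by $MA_\kappa(3\text{-Knaster})$. And in Kunen's model \cite{Ku} of $\mathfrak m=\aleph_{\omega_1}$, every ccc poset has precalibre-$\lambda$ for every regular uncountable $\lambda\leq\aleph_{\omega_1}$. Hence, in Theorem \ref{mainccc}, the $\sigma$-linkedness cannot in general be replaced by the existence of large centered subsets at all regular uncountable cardinals up to $\kappa$. We do not know whether $(\ast)_\kappa$ can be removed from the two theorems.

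\end{document}
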